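# An anonymous message is worth log n bits: the message–accuracy trade-off for shuffle-private mean estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ users holds a vector in the unit ball of $\mathbb R^d$ and may send $k$ messages through one shuffler. Up to $t$ users are malicious. We show that for every $d$ and every $k\ge3$, the optimal mean squared error of differentially private summation is
$$n^{\pm o(1)}\cdot\min\Big\{n^2,\ d+\frac dk\,n^{1-2k/d}+t^2\Big\}.$$
The upper bound uses one round, identical randomizers and no public randomness. The lower bound holds for all protocols, including biased and fully interactive ones with unlimited non-anonymous communication. We also show that real summation with polylogarithmic error needs only two messages, and that only one of them has to be anonymous.

## 1. Introduction

User $i$ holds $x_i\in\mathbb R^d$ with $\|x_i\|_2\le1$, and an analyzer estimates $z=\sum_i x_i$. We consider two models.

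* **Standard protocols** have one round. All users run the same randomizer with private coins and send at most $k$ messages to a single shuffler. The multiset of messages must be $(\varepsilon,\delta)$-differentially private (DP) under replacement of one input.
* **Interactive protocols** have any number of rounds, and users may run different algorithms. In each round the users and the analyzer may post any number of *signed* (non-anonymous) messages, which also provides public randomness. Users may also submit anonymous messages, which are posted in uniformly random order. The public transcript must be $(\varepsilon,\delta)$-DP. On every input, the expected total number of anonymous messages is at most $nk$.

Messages are finite strings of any length, private coins are independent, and protocols halt almost surely. Every standard protocol is an interactive protocol.

Up to $t\le n/2$ users may be malicious. As in [AFN+24], they may send anything, subject only to the protocol's bound on the total number of messages per user. The **error** is the supremum of $\mathbb E\|\hat z-z\|_2^2$ over inputs and attacks. Throughout, $\varepsilon\le1$, $\delta=o(1/n)$, $n$ is sufficiently large, and $L=\ln(n/\delta)$.

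### Previous results

A trusted curator has optimal error $\tilde\Theta(\min\{n^2,d/\varepsilon^2\})$ [BST14]. In the shuffle model the following was known.

* **One message.** For constant $\varepsilon$, the optimal standard error is $\tilde\Theta(n^{1/3})$ when $d=1$ [BBGN19], and $\tilde\Theta(n^{d/(d+2)})$ for fixed $d$ [AFN+24].
* **One dimension.** Two and three messages give error $\tilde O(n^{1/9})$ and $\tilde O(n^{1/27})$ [BBGN20]. Error $O(1/\varepsilon^2)$ is achievable with $O(1+\log_n(1/\delta))$ messages, at least four in the known analyses [BBGN20, GMPV20]. It is also achievable with $1+o(1)$ messages in expectation [GKM+21].
* **High dimension.** Error $\tilde O(nd/k+d/\varepsilon^2)$ is achievable [CSOK23]. Asi et al. [AFN+24] reach the curator's error with $\tilde O(\min\{d,n\varepsilon^2\})$ messages. They prove that $\Omega(\min\{d,n\varepsilon^2\}/\log n)$ messages are necessary for one-round protocols that are unbiased or simply add the messages. Takagi and Liew [TL26] find sharp constants for unbiased one-message protocols when $\varepsilon$ is near $n^{-1/2}$.
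* **Malicious users.** If the analyzer adds the messages, one user can cause squared error $\tilde\Omega(d)$. This led [AFN+24] to suggest that one shuffler may not suffice for robustness. Their remedy uses many shufflers, as does the general defense of [WLH+26].

### New results

**Theorem 1 (lower bound).** For all $d,k\ge1$, every interactive protocol has error
$$\Omega\Big(\min\Big\{n^2,\ \frac d{\varepsilon^2}+\frac{n}{(en)^{2k/d}-1}+t^2\Big\}\Big).$$

For the upper bounds we assume that $1/\varepsilon$ and $\ln(1/\delta)$ are $n^{o(1)}$.

**Theorem 2 (upper bound).** Fix $\eta>0$. For all large $n$, all $d\ge1$ and all $k\ge3$, there is a standard protocol with error at most
$$n^{\eta}\Big(d+\frac dk\,n^{1-2k/d}\Big)+C_\eta t^2 .$$
For $k\in\{1,2\}$ the same bound holds if each user sends one additional message that is independent of its input. This message may be signed or anonymous.

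**Corollary 3.** Uniformly over $d\ge1$, $k\ge3$ and $t\le n/2$, the optimal error in both models is
$$n^{\pm o(1)}\cdot\min\Big\{n^2,\ d+\frac dk\,n^{1-2k/d}+t^2\Big\}.$$
For interactive protocols this holds for every $k\ge1$.

**Theorem 4 (polylogarithmic error).** Fix $d$ and $k>d/2$, and let $t=0$. Error $(\ln n)^{O(1)}L/\varepsilon^2$ is achievable with the same messages as in Theorem 2.

These results have four main consequences.

1. **A sharp threshold.** Let $d=n^{\gamma+o(1)}$ with $0\le\gamma<1$, and let $k\ge3$ and $t=0$. Error $d\,n^{o(1)}$ is attainable exactly when $k\ge(1-\gamma-o(1))d/2$. For fixed $d\ge5$ the threshold is exactly $\lceil d/2\rceil$ messages.
2. **Bias and interaction gain at most a factor $n^{o(1)}$** when $k\ge 3$. This holds although two shuffle rounds with unrestricted communication support general secure computation [BHNS20].
3. **One shuffler suffices for robustness.** Each malicious user has constant influence, whatever the dimension.
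4. **The $n^{1/3}$ barrier can be bypassed.** For $d=1$, two standard messages give polylogarithmic error, improving on $n^{1/9}$. So does one anonymous message together with a signed random string.

All our protocols remain private if up to $n/2$ users, fixed in advance, collude with the analyzer. The privacy proofs use only $n/4$ honest users besides the target.

### Ideas and credit

The privacy blanket of [BBGN19] hides a message among messages from users who report pure noise. Each such user causes constant error, which limits the alphabet size.

We use blankets at every scale. A user randomly shifts its leading digits and replaces only the remaining digits by noise. The shifts spread the users over the whole message space and can be subtracted in aggregate. Most blanket users then cause very little error, and a message can carry $(1-o(1))\log_2 n$ useful bits. Two further constructions deliver the shifts without an extra message (Section 6) and avoid the cost of composition in high dimension (Section 7).

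Digit decompositions and a message sent outside the shuffler appear in [BBGN20], and additive masking appears in [IKOS06]. One-round lower bounds that count a user's possible message sets appear in [BHNS20, CGKM21, AFN+24]. Our interactive bound also uses the rectangle and Fisher-information methods of distributed estimation [BGM+16, BHÖ20]. The robust decoder combines Kashin representations [LV10] with $\ell_1$ decoding [CT05].

## 2. Tools

We use five published results.

* **Central lower bound** [BST14, Lemma 5.1]. For $\varepsilon\le1$ and $\delta=o(1/n)$, every DP estimator of $z$ has error $\Omega(\min\{n^2,d/\varepsilon^2\})$.
* **Advanced composition** [DR14]. If $r$ mechanisms with independent coins are each $(\varepsilon/(4\sqrt{rL}),\delta/(2r))$-DP, then together they are $(\varepsilon,\delta)$-DP.
* **Amplification** [FMT21]. Suppose $n'\ge C\ln(2/\delta')$ users run the same $(\ln3)$-locally private randomizer. Their shuffled outputs are $(C\sqrt{\ln(2/\delta')/n'},\delta')$-DP, where $C$ is an absolute constant.
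* **Kashin's theorem** [Kas77, Sza78]. For each $\zeta>0$ there is $\kappa>0$ with the following property. With probability greater than $1/2$, a uniformly random subspace of $\mathbb R^N$ of a given codimension at least $\zeta N$ satisfies $\|y\|_1\ge\kappa\sqrt N\|y\|_2$ for all its vectors $y$.
* **Van Trees inequality** [GL95]. Let $\theta\in[-\frac12,\frac12]^d$ have independent coordinates with density $2\cos^2(\pi\theta_j)$. In a regular model with Fisher information $J(\theta)$, every estimator satisfies $\mathbb E\|\hat\theta-\theta\|_2^2\ge d^2/(\mathbb E\operatorname{tr}J(\theta)+4\pi^2d)$.

Write $P\approx_{\alpha,\xi}P'$ if $P(E)\le e^\alpha P'(E)+\xi$ and $P'(E)\le e^\alpha P(E)+\xi$ for all events $E$. This relation is preserved by post-processing and by mixing with common weights. A chain of $r$ such links with $r\alpha\le1$ gives $\approx_{r\alpha,3r\xi}$.

**Density criterion.** Suppose $P$ and $P'$ have densities at most $M$ with respect to $P_*$. Suppose that, outside an event of $P_*$-probability $\xi$, both densities lie in $[1-\alpha,1+\alpha]$, where $\alpha\le\frac12$. Then $P\approx_{3\alpha,M\xi}P'$. Indeed, $(1+\alpha)/(1-\alpha)\le e^{3\alpha}$, and the exceptional event has probability at most $M\xi$ under both laws.

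## 3. The lower bound

Assume for now that all users are honest. Let $\Pi$ be the public transcript, including the output. Let $O_i$ be the set of positions in $\Pi$ that hold anonymous messages of user $i$. Put $Y=(\Pi,O_1,\dots,O_n)$. Information is measured in nats.

**Lemma 5.** Let $X_1,\dots,X_n$ be independent, each taking at most $M$ values, and let $x_i$ be a function of $X_i$. Then the $X_i$ are conditionally independent given $Y$, and
$$\frac1n\sum_iI(X_i;Y)\le b:=k\ln(en)+4+\frac{2\ln M}{n}.$$

*Proof.* The probability of a value of $Y$ given the inputs factors as
$$q(Y)\prod_iq_i(\Pi,O_i,x_i).$$
Here $q_i$ is the probability that user $i$, when shown the successive prefixes of $\Pi$, sends exactly the messages attributed to it. The factor $q$ accounts for the analyzer and the shuffler. So the posterior of $(X_1,\dots,X_n)$ is a product whose $i$th factor depends only on $(\Pi,O_i)$. Hence
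$$I(X_i;Y)=I(X_i;\Pi,O_i)\le I(X_i;\Pi)+H(O_i\mid\Pi).$$

Given $\Pi$, consider one anonymous position, and let $\pi_i$ be the probability that user $i$ owns it. With $h$ the binary entropy, concavity gives $\sum_ih(\pi_i)\le nh(1/n)\le\ln(en)$. Summing over positions and using subadditivity of entropy,
$$\sum_iH(O_i\mid\Pi)\le nk\ln(en).$$

Let $P_x$ be the law of $\Pi$ given $X_i=x$. Let $P_0$ be one of these laws, let $\bar P$ be their uniform average, and put $\nu=(P_0+\bar P)/2$. For $B=\{P_x>2e^\varepsilon P_0\}$, privacy gives $P_x(B)\le P_x(B)/2+\delta$, so $P_x(B)\le2\delta$. The ratio $P_x/\nu$ is at most $4e$ off $B$ and at most $2M$ everywhere. Therefore
$$I(X_i;\Pi)\le\max_x\mathrm{KL}(P_x\|\nu)\le\ln(4e)+2\delta\ln(2M)\le4+\frac{2\ln M}n.\qquad\square$$

**Proof of Theorem 1.** Let $\mathcal E$ be the error, and put $a=2k\ln(en)/d$. The central bound gives the term $d/\varepsilon^2$, and in particular $\mathcal E=\Omega(1)$. If $t$ users all hold $e_1$, or all hold $-e_1$, and they behave as if they held $0$, then the two cases look identical. So $\mathcal E\ge t^2$. For the middle term we use two priors.

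*First prior.* Let $U_i$ be independent and uniform on $[-1,1]^d$. Partition this cube into $n^d$ equal cubes. Let $X_i$ be the center of the one containing $U_i$, and let $x_i=X_i/\sqrt d$. Then $b\le k\ln(en)+4+d$.

The vector $U_i-X_i$ is independent of $(X_i,Y)$, and its coordinates have mean zero and variance $1/(3n^2)$. By conditional independence,
$$\mathcal E\ge\frac1d\sum_i\mathbb E\|X_i-\mathbb E[X_i|Y]\|_2^2=\frac1d\sum_i\mathbb E\|U_i-\mathbb E[U_i|Y]\|_2^2-\frac1{3n}.$$
The conditional differential entropy of $U_i$ given $Y$ is $d\ln2-I(X_i;Y)$. Gaussians maximize entropy for a given second moment. Together with Jensen's inequality, this gives
$$\mathcal E+\frac1{3n}\ge\frac2{\pi e}\sum_ie^{-2I(X_i;Y)/d}\ge\frac{2n}{\pi e}\,e^{-2b/d}.$$
Thus
$$\mathcal E=\Omega(ne^{-a}).\tag{1}$$

*Second prior.* Fix $\theta\in[-\frac12,\frac12]^d$. Let the $X_{ij}\in\{\pm1\}$ be independent with mean $\theta_j$, and let $x_i=X_i/\sqrt d$. Now $b\le k\ln(en)+4+2d/n$. The law of $Y$ is a finite mixture with positive weights that are polynomial in $\theta$, so the model is regular.

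Put $\mu_{ij}=\mathbb E[X_{ij}-\theta_j\mid Y]$. The $j$th score of $Y$ is $\sum_i\mu_{ij}/(1-\theta_j^2)$. For $i\ne i'$, conditional independence gives
$$\mathbb E[\mu_{ij}\mu_{i'j}]=\mathbb E[(X_{ij}-\theta_j)(X_{i'j}-\theta_j)]=0.$$
Pinsker's inequality gives $\mathbb E\mu_{ij}^2\le2I(X_{ij};Y)$. Independence of the coordinates gives $\sum_jI(X_{ij};Y)\le I(X_i;Y)$. Hence $\operatorname{tr}J(\theta)\le\frac{32}9nb\le4nb$.

The estimator $\hat\theta=\sqrt d\,\hat z/n$ has mean squared error at most $2d(\mathcal E+n)/n^2$. By van Trees,
$$\mathcal E+n\ge\frac{n^2d}{2(4nb+40d)}=\Omega(\min\{n^2,n/a\}).\tag{2}$$

If $a\ge1$, then (1) gives $\mathcal E=\Omega(n/(e^a-1))$. If $a<1$, then (1) gives $n=O(\mathcal E)$, and (2) finishes the proof because $e^a-1\ge a$. $\square$

## 4. Hiding a word in a tree

Let $\mathcal A$ be an alphabet of size $A\ge2$, and let $D$ satisfy $A^D\le n$. A *word* is an element of $\mathcal A^D$. A *prefix* is a string of length at most $D$. To *pad* a prefix is to complete it to a word with independent uniform symbols.

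A *crowd* is a fixed list of prefixes. It *$\mu$-covers* $v$ if every proper prefix of $v$, including the empty prefix $\varnothing$, occurs in the list at least $\mu A$ times.

Fix a crowd and add one target holding a prefix $v$. Let $P_v$ be the law of the multiset obtained when everyone pads. Let $R(v)=dP_v/dP_\varnothing$, which is a function of the multiset. Since $P_\varnothing$ is the average of the $P_v$ over the prefixes of any one length, $R(v)\le A^{|v|}\le n$.

**Lemma 6.** Let $0<\beta\le\frac12$.

(a) If the crowd $\mu$-covers $v$, then
$$P_\varnothing(|R(v)-1|>\beta)\le2De^{-\mu\beta^2/(12D^2)}.$$
If it also $\mu$-covers $v'$, then $P_v\approx_{3\beta,\xi}P_{v'}$ with $\xi=4nDe^{-\mu\beta^2/(12D^2)}$.

(b) If the crowd contains at least $\Lambda$ empty prefixes, then for every fixed $f:\mathcal A^\ell\to[0,M]$,
$$P_\varnothing\Big(\Big|A^{-\ell}\sum_{v\in\mathcal A^\ell}f(v)(R(v)-1)\Big|>\gamma\Big)\le2e^{-2\Lambda\gamma^2/M^2}.$$

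*Proof.* Work under $P_\varnothing$. Conditioning the target's word to extend $v$ gives $P_v$. By Bayes' rule,
$$R(v)=A^{|v|}\Pr[\text{the target's word extends }v\mid\text{multiset}].\tag{3}$$

(a) Call a participant *free at $u$* if its word extends $u$ and its prefix has length at most $|u|$. Let $G(u)$ count these participants, and let $F(u)$ count those among them whose prefix is strictly shorter than $u$. The crowd is fixed, so these counts determine the multiset and are determined by it.

Generate the words one depth at a time. Each participant free at $u$ picks a uniform child of $u$. Given the earlier depths, $F(u\sigma)$ therefore has law $\mathrm{Bin}(G(u),1/A)$. The law of later counts depends on earlier choices only through the earlier counts. So, conditioned on all counts, the participants free at $u$ are split among its children uniformly, subject to those counts. By (3),
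$$R(v)=\prod_{i=1}^{|v|}\frac{A\,F(v_{\le i})}{G(v_{<i})}.$$

Covering gives $G(v_{<i})\ge\mu A$. By Chernoff's bound, each factor is within $\beta/(2D)$ of $1$ except with probability $2e^{-\mu\beta^2/(12D^2)}$. If all factors are this close, their product is within $\beta$ of $1$. The second claim follows from the density criterion.

(b) By (3), $A^{-\ell}\sum_vf(v)R(v)$ is the conditional expectation, given the multiset, of $f$ applied to the target's first $\ell$ symbols. The participants with empty prefix are exchangeable. So this quantity also equals the conditional expectation of the average of $f$ over all of them. That is an average of at least $\Lambda$ independent variables in $[0,M]$, each with mean $A^{-\ell}\sum_vf(v)$. By Jensen's inequality, taking a conditional expectation does not increase the moment generating function. Hoeffding's bound therefore applies. $\square$

## 5. Shifted digits

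Fix integers $m,c,D\ge1$ and $Q\ge2$. We encode a vector in $[0,1]^m$ by $c$ words over the alphabet
$$\mathcal A=\{-2QD,\dots,2QD\}^m,\qquad A=(4QD+1)^m.$$
There are also two real parameters $\lambda\ge1$ and $\Lambda$, which must satisfy
$$\lambda A^D\le n/64,\qquad\lambda A\le\Lambda\le n/32.\tag{4}$$

### One word

A *digit string* is a tuple $w=(w_1,\dots,w_D)$ with $w_i\in\{0,\dots,2Q\}^m$. Put $r_\ell=2Q(D-\ell)$. A user encodes $w$ as follows.

1. Draw a level $\ell\in\{0,\dots,D\}$. Level $0$ has probability $8\Lambda/n$. Level $\ell$, for $1\le\ell<D$, has probability $8\lambda A^{\ell+1}/n$. Level $D$ has the remaining probability, which is at least $\frac12$ by (4).
2. Draw $s_1,\dots,s_\ell$ independently and uniformly from $\{-r_\ell,\dots,r_\ell\}^m$. Set $s_i=0$ for $i>\ell$.
3. Pad the prefix $(w_1+s_1,\dots,w_\ell+s_\ell)$ to a word $y$.

Call $\tau=(\ell,s)$ the *tag*. It is independent of $w$. At level $D$ there is no shift and $y=w$.

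A prefix of length $\ell$ is *live* if all its symbols lie in $K_\ell=[-r_\ell,r_\ell+2Q]^m$. Every prefix produced in step 3 is live. The boxes $K_\ell$ shrink as $\ell$ grows, so prefixes of live prefixes are live.

**Lemma 7 (covering).** Let $0<\rho\le1$. Suppose at least $\rho n/4$ users with arbitrary fixed digit strings draw independent tags. Except with probability $ne^{-\rho\lambda/4}$, their prefixes $\rho\lambda$-cover every live prefix and include at least $\rho\Lambda$ empty prefixes.

*Proof.* Let $u$ be a proper prefix of a live prefix, with $|u|=\ell\ge1$. Its symbols lie in
$$K_{\ell+1}=[2Q-r_\ell,r_\ell]^m.$$
This box is contained in $w_i+[-r_\ell,r_\ell]^m$ for every possible $w_i$. So a level-$\ell$ user produces $u$ with probability $(2r_\ell+1)^{-m\ell}\ge A^{-\ell}$, whatever its digit string.

The expected number of copies of $u$ is thus at least $2\rho\lambda A$. The expected number of empty prefixes is at least $2\rho\Lambda\ge2\rho\lambda A$. By Chernoff's bound, each count falls below half its mean with probability at most $e^{-\rho\lambda/4}$. There are at most $A^D\le n$ counts. $\square$

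### One block

Given $x\in[0,1]^m$, round each coordinate randomly and without bias to an adjacent multiple of $Q^{-cD}$. Write the result as
$$\sum_{p=1}^{cD}Q^{-p}a_p,\qquad a_p\in\{0,\dots,Q\}^m.$$
Deal the digits into $c$ strings $w^{(j)}=(a_j,a_{c+j},\dots,a_{c(D-1)+j})$, and encode each string as above with fresh coins.

Let $q_i=\Pr[\ell<i]\le\frac12$. A digit $w_i$ is estimated by $(y_i-s_i)/(1-q_i)$. The analyzer sums these estimates over users and combines them with the weights $Q^{-p}$. For each $j$ it needs only the sum of the words and the sum of the shifts. It never has to match a tag with its word.

**Lemma 8 (accuracy).** The estimate of the sum is unbiased, and each coordinate has variance
$$\sigma^2=O\big(c^2D^4(\Lambda+nQ^{-2c(D-1)})\big).\tag{5}$$
One well-formed word or tag contributes at most $8D$ in absolute value to each coordinate.

*Proof.* Rounding contributes variance at most $nQ^{-2cD}$. Now condition on the digit strings.

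If $\ell\ge i$, then $y_i-s_i=w_i$. Otherwise $y_i-s_i$ is uniform on $\mathcal A$ and has mean zero. So each digit estimate is unbiased, with variance at most $64q_iQ^2D^2$ per coordinate.

We have $nq_i\le8\Lambda+16\lambda A^i$, and a digit at depth $i$ has weight at most $Q^{-1-c(i-1)}$. Users are independent, so the weighted sum of this digit over all users has variance
$$O\big(D^2Q^{-2c(i-1)}(\Lambda+\lambda A^i)\big).$$
The sequence $\lambda A^iQ^{-2c(i-1)}$ is geometric, so it is largest at $i=1$ or $i=D$. By (4), it is at most $\Lambda+nQ^{-2c(D-1)}$. Adding the standard deviations of the $cD$ digits gives (5).

The last claim follows from $\sum_{p\ge1}Q^{-p}\cdot4QD\le8D$. $\square$

We use two parameter choices, both with $m$ and $c$ constant. In both, (4) holds when $\lambda=n^{o(1)}$ and $\Lambda=\lambda A$.

**Choice I.** Let $0<\eta<1/10$ and $c\le3m$. Take $D=\lceil1/\eta\rceil$ and $Q=\lfloor n^{(1-\eta)/(mD)}\rfloor$. Then $A^D=O(n^{1-\eta})$ and $A=O(n^\eta)$. Since $(1-\eta)(1-1/D)\ge1-2\eta$, bound (5) becomes
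$$\sigma^2=O(\Lambda+n^{1-2c/m+12\eta}).\tag{6}$$

**Choice II.** Let $2c>m$. Take $Q=\lceil(\ln n)^{4c}\rceil$, and let $D$ be least with $Q^{2c(D-1)}\ge n$. Then $5D\le\ln n$, so
$$A\le(Q\ln n)^m\le Q^{(2c-1)(1+1/(4c))}\le Q^{2c-1/2}.$$
Also $Q^D\le Q^2n^{1/(2c)}$, and hence $A^D\le Q^{4c}n^{1-1/(4c)}$. With $\Lambda=\lambda A$, bound (5) becomes
$$\sigma^2\le\lambda(\ln n)^{O(1)}.\tag{7}$$

## 6. Delivering the tags

Every word is sent anonymously, labelled by its index $j$. We give two ways to deliver the tags.

**The open protocol.** The user sends all its tags in one extra message, signed or anonymous.

**The cyclic protocol** ($c\ge3$). Indices are taken modulo $c$. The user picks a set $S$ uniformly among the $2c$ sets of the form $\{j\}$ or $\{j,j+1\}$. For $j\in S$, it encodes $w^{(j)}$ as above, obtaining $y_j$ and $\tau_j$. For $j\notin S$, it uses level $D$ and sets $\tau_j=\bot$. It sends exactly $c$ messages:
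$$(j,\ y_j,\ \tau_{j-1}),\qquad j=1,\dots,c.$$
In this section $y_j$ denotes the whole $j$th word. Call a message *plain* if its tag is $\bot$.

In the cyclic protocol each $q_i$ is multiplied by $\Pr[j\in S]=3/(2c)$, and the analyzer uses these smaller values. Lemma 8 still holds, since its proof does not use independence between the words of one user.

**Proposition 9.** Let $c$ be constant, let $\lambda=CD^4L/\varepsilon^2$ for a large enough $C=C(c)$, and assume (4). Both protocols are $(\varepsilon,\delta)$-DP.

*Proof.* Put $\beta=\varepsilon/(12cD)$, $\rho=1/(4c)$ and $\mu=\rho\lambda$. For large $C$, the quantity $\xi$ of Lemma 6(a) and the failure probability of Lemma 7 are both at most $\delta/n$. In this proof, a *link* means $\approx_{3\beta,O(\delta/n)}$.

Fix a target user and condition on all roundings. We connect the real view, by at most $2cD$ links, to the view in which the target keeps its tags but replaces all its words by uniform words. That view does not depend on the target's input. Joining two such chains gives $\approx_{\varepsilon,O(cD\delta/n)}$, which suffices because $D\le\log_2n$.

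*Open protocol.* Condition on all tags. By Lemma 7, we may assume that for each $j$ the other users' prefixes $\mu$-cover all live prefixes. By Lemma 6(a), changing the target's $j$th prefix to $\varnothing$ is one link.

*Cyclic protocol.* Condition also on all sets $S$. Except with probability $e^{-\Omega(n)}\le\delta/n$, each of the $2c$ sets is chosen by at least $\rho n/4$ honest users other than the target. Write $\mathcal C_S$ for the class of such users that chose $S$. We first record a fact about plain messages.

> $(*)$ Suppose a user outside $\mathcal C_{\{j\}}$ has a plain $j$th message. Changing the prefix of that word from one live prefix to another, with its other messages held fixed, is one link.

Indeed, the $j$th messages of $\mathcal C_{\{j\}}$ are plain, and Lemma 7 applies to their prefixes. Condition on everything except the padding of these words and of the changed word. The view is then a function of the multiset of these words, so Lemma 6(a) proves $(*)$.

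The target's set omits some index. Rotate the indices so that it omits $c$. The target's first message is then plain. Replace its words by uniform words in the order $j=1,\dots,c$. At step $j$, condition on its tag $\tau_j$, so that its $j$th prefix is a fixed live prefix. If message $j$ is plain, $(*)$ completes the step.

Otherwise $j\ge2$ and message $j$ carries $\tau_{j-1}$. Word $j-1$ has already been replaced, so this tag affects none of the target's other messages. We shorten the target's $j$th prefix one symbol at a time. It remains to show that passing from a nonempty live prefix $v$ to its parent $u$ takes two links. Write $E_v$ and $E_u$ for the two experiments.

Condition on the tags $\tau_j$ of the users in $\mathcal C_{\{j-1,j\}}$. By Lemma 7 we may assume that their $j$th prefixes $\mu$-cover $v$. Let $U$ consist of the target and those of these users whose $j$th prefix is $u$. Then $|U|\ge\mu A$.

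In $E_u$, the pairs $(y_j,\tau_{j-1})$ of the users in $U$ are independent and identically distributed. For $i\in U$, let $E^i$ be $E_u$ conditioned on the $j$th word of user $i$ extending $v$. Thus $E_v=E^{\rm target}$. Let $\bar E$ be the uniform mixture of the $E^i$.

*From $E_v$ to $\bar E$.* Couple $E^{\rm target}$ and $E^i$ by swapping the pairs $(y_j,\tau_{j-1})$ of the target and user $i$. The multiset of $j$th messages does not change. The only other effect is that user $i$ has a different tag $\tau_{j-1}$, and hence a different live prefix in word $j-1$. That message is plain, because $j-2\notin\{j-1,j\}$ when $c\ge3$. By $(*)$, applied to index $j-1$, the views in $E_v$ and $E^i$ are one link apart. Averaging over $i$ gives one link from $E_v$ to $\bar E$.

*From $\bar E$ to $E_u$.* The density of $\bar E$ with respect to $E_u$ is $AF/|U|$, where $F$ counts the users in $U$ whose $j$th word extends $v$. Under $E_u$, $F$ has law $\mathrm{Bin}(|U|,1/A)$. The density is at most $n$, and it is within $\beta$ of $1$ except with probability $2e^{-\mu\beta^2/3}$. The density criterion gives the second link. $\square$

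## 7. Masking to avoid the cost of composition

In high dimension we use about $d$ blocks, each with privacy parameter about $\varepsilon/\sqrt d$. Proposition 9 would then require $\lambda\approx d$, leaving only about $\log_2(n/d)$ bits per word. We now move this cost from $\lambda$ to $\Lambda$, where it enters the error only additively.

**The masked protocol.** The user draws one mask $g$ uniformly from $(\{0,\dots,Q\}^m)^D$. It runs the open protocol on the $c+1$ digit strings
$$w^{(1)}+g,\ \dots,\ w^{(c)}+g,\ g.$$
It sends the tag message anonymously, for a total of $c+2$ messages. The analyzer subtracts the estimate for $g$ from each of the other estimates. Conditioning on the masks, the proof of Lemma 8 applies with twice as many terms, so its conclusions still hold.

**Proposition 10.** Let $m,c,D$ be constants and $0<\alpha\le\frac12$. For a large enough $C=C(m,c,D)$, let $\lambda=CL$ and $\Lambda\ge CL/\alpha^2$, and assume (4). The masked protocol is $(3\alpha,\delta/n^2)$-DP.

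*Proof.* Put $K=c+1$ and $M=(4D)^{mD}$. Fix a target. Let $T$ consist of all users' tags and the other users' prefixes. The law of $T$ does not depend on the target's input. The view is a function of $T$ and the $K$ multisets of words.

Let $P_*$ be the joint law of $T$ and these multisets when the target sends independent uniform words. Under $P_*$, the multisets are independent given $T$. Let $R_j$ be the likelihood ratio of Section 4 for the $j$th multiset. When the target has input $x$, the real law has density
$$Z_x=\mathbb E_v\prod_{j=1}^KR_j(v_j)\le n^K$$
with respect to $P_*$. Here $v_1,\dots,v_K$ are the target's prefixes. Their lengths $\ell_j$ are fixed by $T$, and $\mathbb E_v$ averages over the target's rounding and mask.

Given the rounding, each masked digit string, taken alone, is uniform on a box. Since $A\le(4D)^m(Q+1)^m$, every prefix $u$ of length $\ell_j$ satisfies
$$\Pr[v_j=u\mid T]\le(Q+1)^{-m\ell_j}\le MA^{-\ell_j}.\tag{8}$$

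Let $\mathcal G$ be the event that each of the $K$ crowds has at least $\Lambda$ empty prefixes and that $R_j(u)\le1+1/(2K)$ for all $j$ and all live $u$. There are at most $n$ prefixes. By Lemma 7, Lemma 6(a) and a union bound, $P_*(\mathcal G^c)\le\delta/(2n^{K+2})$ when $C$ is large.

Define
$$f_j(u)=A^{\ell_j}\,\mathbb E_v\Big[\mathbf 1\{v_j=u\}\min\Big\{2,\prod_{i<j}R_i(v_i)\Big\}\Big].$$
By (8), $0\le f_j\le2M$. On $\mathcal G$ the truncation at $2$ has no effect, so telescoping the product gives
$$Z_x-1=\sum_{j=1}^KA^{-\ell_j}\sum_{u\in\mathcal A^{\ell_j}}f_j(u)(R_j(u)-1).$$

The function $f_j$ depends only on $T$ and the first $j-1$ multisets. Condition on these. Whenever the $j$th crowd has at least $\Lambda$ empty prefixes, Lemma 6(b) shows that the $j$th summand exceeds $\alpha/K$ in absolute value with probability at most
$$2e^{-\Lambda\alpha^2/(2K^2M^2)}\le\frac{\delta}{4Kn^{K+2}}.$$
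So for any two inputs $x,x'$, both $Z_x$ and $Z_{x'}$ are within $\alpha$ of $1$ outside an event of $P_*$-probability $\delta/n^{K+2}$. Apply the density criterion. $\square$

## 8. From the ball to the cube, robustly

With one shuffler, a malicious user can spend its whole quota on one coordinate. However, the $\ell_1$ norm of the resulting change is still bounded. The next lemma shows that this is enough.

**Lemma 11.** Let $0<\eta\le1$ and $N\ge\max\{(1+\eta)d,d+2\}$. There is a map $\mathrm{Enc}$ from the unit ball of $\mathbb R^d$ to $[0,1]^N$, and a map $\mathrm{Dec}:\mathbb R^N\to\mathbb R^d$, such that for all $x_1,\dots,x_n$ and all $\hat u\in\mathbb R^N$,
$$\Big\|\mathrm{Dec}(\hat u)-\sum_ix_i\Big\|_2\le\frac{C_\eta}N\Big\|\hat u-\sum_i\mathrm{Enc}(x_i)\Big\|_1.$$

*Proof.* Take a uniformly random orthogonal decomposition $\mathbb R^N=V_1\oplus V_2\oplus V_3$ with $\dim V_1=d$ and $\dim V_2=\lfloor(N-d)/2\rfloor$. Both $V_2$ and $V_3$ have dimension at least $\eta N/6$. By Kashin's theorem, we can fix a decomposition for which $\|y\|_1\ge\kappa\sqrt N\|y\|_2$ holds on both $V_1\oplus V_2$ and $V_1\oplus V_3$. Identify $\mathbb R^d$ with $V_1$.

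For $\|x\|_2\le1$ and $y\in V_1\oplus V_2$, we have $|\langle x,y\rangle|\le\|y\|_1/(\kappa\sqrt N)$. By Hahn–Banach, this functional extends to $\mathbb R^N$ with the same bound. The extension is represented by a vector $\phi(x)\in x+V_3$ with $\|\phi(x)\|_\infty\le1/(\kappa\sqrt N)$. Set
$$\mathrm{Enc}(x)=\tfrac12\big(\mathbf 1+\kappa\sqrt N\,\phi(x)\big).$$

To decode, form $\hat\phi=(2\hat u-n\mathbf 1)/(\kappa\sqrt N)$. Let $\tilde\phi$ be a point of $V_1\oplus V_3$ nearest to $\hat\phi$ in $\ell_1$. Output the orthogonal projection of $\tilde\phi$ onto $V_1$.

The vector $\Phi=\sum_i\phi(x_i)$ lies in $V_1\oplus V_3$ and projects to $\sum_ix_i$. Therefore the output error is at most
$$\|\tilde\phi-\Phi\|_2\le\frac{\|\tilde\phi-\Phi\|_1}{\kappa\sqrt N}\le\frac{2\|\hat\phi-\Phi\|_1}{\kappa\sqrt N}=\frac4{\kappa^2N}\Big\|\hat u-\sum_i\mathrm{Enc}(x_i)\Big\|_1.\qquad\square$$

We apply the lemma to protocols on $[0,1]^N$ whose estimate $\hat u$ is a constant plus one contribution per message. Malformed messages are ignored. Suppose the honest estimate is unbiased with variance at most $\sigma^2$ per coordinate. Suppose also that any full quota of messages contributes $O(N)$ in $\ell_1$ norm.

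By Cauchy–Schwarz, the honest $\ell_1$ error has second moment at most $N^2\sigma^2$. Replacing the messages of $t$ users changes $\hat u$ by $O(tN)$ in $\ell_1$. So the resulting protocol for the ball has error
$$O_\eta(\sigma^2+t^2).\tag{9}$$

## 9. Proofs of the upper bounds

**Proof of Theorem 2.** Let $0<\eta<1/10$. It suffices to prove the bound with $n^{O(\eta)}$ in place of $n^\eta$, where the constant in the exponent is absolute. Other implied constants may depend on $\eta$. We may assume $k\le3d$, since $d+(d/k)n^{1-2k/d}=\Theta(d)$ for all $k\ge3d$. Put $m_0=\lceil8/\eta\rceil$ and $d_0=m_0/\eta$.

*Case 1: $k\le\eta d$ or $d\ge n^{1-\eta}$.* We combine Lemma 11, for $N=3d$, with coordinate sampling as in [CSOK23]. Let $u=\mathrm{Enc}(x)$ and $k'=\min\{k,\lfloor n\varepsilon^2/(CL^2)\rfloor\}$, where $C$ is a large absolute constant.

For each $r\le k'$, the user independently sends $(r,j,y)$. Here $j$ is uniform in $\{1,\dots,N\}$, and $y\in\{\pm1\}$ has mean $u_j-\frac12$. Each message is $(\ln3)$-locally private. Amplification for each $r$, followed by composition, gives $(\varepsilon,\delta)$-DP.

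The analyzer sets $\hat u_j$ to $n/2$ plus $N/k'$ times the sum of the signs labelled $j$. This estimate is unbiased with variance at most $nN/k'$. A quota of $k'$ messages contributes at most $N$ in $\ell_1$. By (9), the error is
$$O\Big(\frac{nd}k+\frac{dL^2}{\varepsilon^2}+t^2\Big).$$
If $k\le\eta d$, then $nd/k\le n^{2\eta}(d/k)n^{1-2k/d}$. Otherwise $d\ge n^{1-\eta}$, and $nd/k\le n/\eta\le n^\eta d/\eta$. Both bounds suffice.

*Case 2: $d\le d_0$.* Map $x$ to $(\mathbf 1+x)/2\in[0,1]^d$. Use one block with $m=d$, $c=k$, Choice I, $\lambda$ as in Proposition 9, and $\Lambda=\lambda A$. Run the cyclic protocol if $k\ge3$, and the open protocol otherwise.

Proposition 9 gives privacy. By Lemma 8, each user has influence $O(1)$. By (6), the error is
$$n^{O(\eta)}(1+n^{1-2k/d})+O(t^2).$$
This suffices because $d/k\ge1/3$.

*Case 3: $d_0<d<n^{1-\eta}$ and $\eta d<k\le3d$.* Let $m=m_0$, and choose a multiple $N$ of $m$ in $[(1+\eta)d,(1+2\eta)d]$. Apply Lemma 11 and split the coordinates into $N/m\le d$ blocks. Put $c=\lfloor km/N\rfloor-2$. Since $km/N\ge4$, we have
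$$1\le c\le3m,\qquad\frac cm\ge\frac kN-\frac3m\ge\frac kd-7\eta.$$
Run the masked protocol independently on each block, labelling messages by block. This uses $(c+2)N/m\le k$ messages.

Take Choice I with
$$\alpha=\frac{\varepsilon}{12\sqrt{dL}},\qquad\lambda=CL,\qquad\Lambda=\max\{\lambda A,\ CL/\alpha^2\}.$$
Then $\Lambda\le n^{o(1)}(n^\eta+d)$, so (4) holds. Proposition 10 and composition give $(\varepsilon,\delta)$-DP.

Each message contributes $O(1)$ in $\ell_1$, so a full quota contributes $O(N)$. By (6) and (9), the error is
$$n^{O(\eta)}(d+n^{1-2k/d})+O(t^2).$$
Again this suffices because $d/k\ge1/3$. $\square$

**Proof of Corollary 3.** The upper bound is Theorem 2 with $\eta\to0$, together with the protocol that always outputs $0$.

For the lower bound, put $a=2k\ln(en)/d$ and use $e^a-1\le ae^a$. When $k\le d$, this gives
$$\frac n{e^a-1}\ge\frac1{2e^2\ln(en)}\cdot\frac dk\,n^{1-2k/d}.$$
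When $k>d$, the term $(d/k)n^{1-2k/d}$ is at most $1$. Now apply Theorem 1. $\square$

**Proof of Theorem 4.** Run the protocol of Case 2 with Choice II. Proposition 9 gives privacy with $\lambda\le(\ln n)^{O(1)}L/\varepsilon^2$, and (7) gives the error bound. $\square$

## 10. What remains open

For standard protocols, Corollary 3 fails at $k=1$ in fixed dimension, where the exponent is $d/(d+2)$ [AFN+24]. We do not determine the standard exponent for $k=2$ and fixed $d\ge3$. Our upper and lower bounds match only up to $n^{o(1)}$ factors, and we make no claim of tightness for polynomially small $\varepsilon$. The constants in the shifted-digit protocols are large, and we have not tried to make them practical.

## References

* [AFN+24] H. Asi, V. Feldman, J. Nelson, H. L. Nguyen, K. Talwar, S. Zhou. Private vector mean estimation in the shuffle model: optimal rates require many messages. arXiv:2404.10201, 2024.
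* [BBGN19] B. Balle, J. Bell, A. Gascón, K. Nissim. The privacy blanket of the shuffle model. CRYPTO 2019.
* [BBGN20] B. Balle, J. Bell, A. Gascón, K. Nissim. Private summation in the multi-message shuffle model. CCS 2020.
* [BGM+16] M. Braverman, A. Garg, T. Ma, H. L. Nguyen, D. Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. STOC 2016.
* [BHNS20] A. Beimel, I. Haitner, K. Nissim, U. Stemmer. On the round complexity of the shuffle model. TCC 2020.
* [BHÖ20] L. P. Barnes, Y. Han, A. Özgür. Lower bounds for learning distributions under communication constraints via Fisher information. JMLR, 2020.
* [BST14] R. Bassily, A. Smith, A. Thakurta. Private empirical risk minimization: efficient algorithms and tight error bounds. FOCS 2014.
* [CGKM21] L. Chen, B. Ghazi, R. Kumar, P. Manurangsi. On distributed differential privacy and counting distinct elements. ITCS 2021.
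* [CSOK23] W.-N. Chen, D. Song, A. Özgür, P. Kairouz. Privacy amplification via compression. arXiv:2304.01541, 2023.
* [CT05] E. Candès, T. Tao. Decoding by linear programming. IEEE Trans. Inf. Theory, 2005.
* [DR14] C. Dwork, A. Roth. The algorithmic foundations of differential privacy. Found. Trends Theor. Comput. Sci., 2014.
* [FMT21] V. Feldman, A. McMillan, K. Talwar. Hiding among the clones. FOCS 2021.
* [GKM+21] B. Ghazi, R. Kumar, P. Manurangsi, R. Pagh, A. Sinha. Differentially private aggregation in the shuffle model: almost central accuracy in almost a single message. ICML 2021.
* [GL95] R. Gill, B. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. Bernoulli, 1995.
* [GMPV20] B. Ghazi, P. Manurangsi, R. Pagh, A. Velingker. Private aggregation from fewer anonymous messages. EUROCRYPT 2020.
* [IKOS06] Y. Ishai, E. Kushilevitz, R. Ostrovsky, A. Sahai. Cryptography from anonymity. FOCS 2006.
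* [Kas77] B. Kashin. Diameters of some finite-dimensional sets and classes of smooth functions. Izv. Akad. Nauk SSSR, 1977.
* [LV10] Y. Lyubarskii, R. Vershynin. Uncertainty principles and vector quantization. IEEE Trans. Inf. Theory, 2010.
* [Sza78] S. Szarek. On Kashin's almost Euclidean orthogonal decomposition of $\ell_1^n$. Bull. Acad. Polon. Sci., 1978.
* [TL26] S. Takagi, S. P. Liew. Shuffling-aware optimization for private vector mean estimation. arXiv:2604.28032, 2026.
* [WLH+26] S. Wang, Q. Luo, Y. Hu, et al. Defense against poisoning attacks under shuffle-DP. SIGMOD 2026; arXiv:2605.00625.
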